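\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1.}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Propagation of chaos by duality]
{A duality proof of quantitative propagation of chaos for the Boltzmann
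equation with moderately soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Kac's $N$-particle approximation of the homogeneous non-cutoff
Boltzmann equation with soft potentials, $-1<\gamma<0$. Liu, Xu and Zhang
recently bounded the mean squared Wasserstein-2 distance between the empirical
measure and the solution by $C(N^{-1/3}+N^{-\ell(q,\gamma)})$, for initial data
with finite Fisher information and a moment of order $q>8/(1+\gamma)$. We give a
short proof, which removes the second term and works for every $q>4$. It consists
of one Gr\"onwall inequality for the transport cost between $k$ of the particles
and $k$ independent samples of the solution, obtained by testing the two
equations against Kantorovich potentials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Boltzmann equation}
In a spatially homogeneous dilute gas, the distribution $f_t$ of the velocities
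$v\in\R^3$ obeys the \emph{Boltzmann equation}
\begin{equation}\label{Bol}
\partial_tf_t(v)=\int_{\R^3}\int_{\Sp^2}B(|v-v_*|,\theta)
\big[f_t(v')f_t(v_*')-f_t(v)f_t(v_*)\big]\,d\sigma\,dv_*.
\end{equation}
Here $\theta$ is the angle between $\sigma$ and the relative velocity
$\xi=v-v_*$, and
\begin{equation}\label{coll}
v'=v+a,\qquad v_*'=v_*-a,\qquad a=\tfrac12(|\xi|\sigma-\xi).
\end{equation}
A collision preserves $v+v_*$ and $|v|^2+|v_*|^2$. The question addressed here is
how fast Kac's particle system approaches $f_t$ as the number of particles grows.

\subsection{Assumptions}
Throughout, $-1<\gamma<0$, $0<\nu<1$ and
$B(r,\theta)=r^\gamma b(\cos\theta)$, where $b$ is measurable and, for some
$0<c_0<c_1$,
\begin{equation}\label{con}
c_0\theta^{-2-\nu}\le b(\cos\theta)\le c_1\theta^{-2-\nu}\ \text{ on }(0,\pi/2),
\qquad b(\cos\theta)=0\ \text{ on }[\pi/2,\pi].
\end{equation}
These are the assumptions of \cite{LXZ}, except that we do not require
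$\gamma+\nu>0$.

\subsection{Change of variables}
Let $\beta(\theta)=b(\cos\theta)\sin\theta$ and
$H(\theta)=\int_\theta^{\pi/2}\beta$. Then $H$ is a decreasing bijection from
$(0,\pi/2)$ onto $(0,\infty)$, and we call $G$ its inverse. Since $\nu<1$,
\begin{equation}\label{Gint}
\int_0^\infty G(z)^n\,dz=\int_0^{\pi/2}\theta^n\beta(\theta)\,d\theta<\infty,
\qquad n=1,2.
\end{equation}
By \eqref{con} we have $H(\theta)\le C\theta\beta(\theta)$. For $z>0$ and
$\lambda\ge1$, the identity
$\log\lambda=\int_{G(\lambda z)}^{G(z)}(\beta/H)\,d\theta$ therefore gives
\begin{equation}\label{Glog}
0\le G(z)-G(\lambda z)\le C\,G(z)\log\lambda .
\end{equation}

\subsection{Spherical parameterization}
For $\xi\ne0$, let $\kappa_\xi(da)$ be the image of $B(|\xi|,\theta)d\sigma$ under
the map $\sigma\mapsto a$ of \eqref{coll}, and let $\kappa_0=0$. Given a unit
vector $e$ orthogonal to $\xi$, put
\begin{align*}
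\Gamma_e(\xi,\varphi)&=|\xi|\cos\varphi\; e+\sin\varphi\; e\times\xi,\\
a_e(\xi,\theta,\varphi)&=-\frac{1-\cos\theta}{2}\,\xi
+\frac{\sin\theta}{2}\,\Gamma_e(\xi,\varphi),\\
c_e(\xi,z,\varphi)&=a_e\big(\xi,G(z/|\xi|^\gamma),\varphi\big),
\qquad c_e(0,z,\varphi)=0 .
\end{align*}
Thus $a_e$ is the jump $a$ in spherical coordinates with axis $\xi$. We have
$|a_e|=|\xi|\sin(\theta/2)$ and $|\partial_\theta a_e|=|\xi|/2$. For any choice of
$e$ and any Lipschitz function $g$ with $g(0)=0$, the substitution
$z=|\xi|^\gamma H(\theta)$ yields
\begin{equation}\label{param}
\int g\,d\kappa_\xi
=|\xi|^\gamma\int_0^{\pi/2}\!\!\int_0^{2\pi}g(a_e)\,\beta(\theta)\,d\varphi\,d\theta
=\int_0^\infty\!\!\int_0^{2\pi}g(c_e)\,d\varphi\,dz ,
\end{equation}
the middle expression being read as $0$ if $\xi=0$. By \eqref{Gint},
\begin{equation}\label{size}
\int|a|^n\,\kappa_\xi(da)\le C|\xi|^{n+\gamma},\qquad n=1,2.
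\end{equation}

\subsection{The Kac particle system}
Fix $N\ge2$. Kac's system $\bV_t=(V^1_t,\dots,V^N_t)$ starts from i.i.d.\
velocities of law $f_0$. For each pair $i<j$, the velocities $(v_i,v_j)$ jump to
$(v_i+a,v_j-a)$ at rate $N^{-1}\kappa_{v_i-v_j}(da)$. In \cite{FM25,LXZ} this
process is realized as a solution of a Poisson-driven stochastic differential
equation. We use only two of its properties: the energy is conserved, and the law
$F^N_t$ of $\bV_t$ solves the master equation below.

\subsection{Kac master equation}
We write $\ip{\mu,\phi}=\int\phi\,d\mu$ and $m_q(\mu)=\int|v|^q\mu(dv)$, and
$\cP_2$ for the probability measures with $m_2<\infty$. For $a\in\R^3$, the vector
$a\be_i\in(\R^3)^k$ has $i$-th component $a$ and all other components zero. For a
Lipschitz function $\phi$ on $(\R^3)^k$, $\bx\in(\R^3)^k$ and $v\in\R^3$, define
\begin{align*}
\cA_i\phi(\bx,v)&=\int\big[\phi(\bx+a\be_i)-\phi(\bx)\big]\,\kappa_{x_i-v}(da),\\
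\cL^{ij}\phi(\bx)&=\int\big[\phi(\bx+a\be_i-a\be_j)-\phi(\bx)\big]\,
\kappa_{x_i-x_j}(da).
\end{align*}
The integrals converge absolutely by \eqref{size}, and $\cL^{ij}=\cL^{ji}$.

A \emph{weak solution of the master equation} on $[0,T]$ is a measurable family
of probability measures $F^N_t$ on $(\R^3)^N$, with bounded second moments, such
that
\begin{equation}\label{wmaster}
\ip{F^N_t,\phi}=\ip{F^N_0,\phi}
+\frac1N\sum_{1\le i<j\le N}\int_0^t\ip{F^N_s,\cL^{ij}\phi}\,ds,
\qquad \phi\in C^2_b((\R^3)^N).
\end{equation}
A \emph{weak solution of} \eqref{Bol} is a measurable family of probability
measures $f_t$ on $\R^3$, with bounded second moments, such that
\begin{equation}\label{wBol}
\ip{f_t,\phi}=\ip{f_0,\phi}+\int_0^t\ip{f_s\otimes f_s,\cA_1\phi}\,ds,
\qquad \phi\in C^2_b(\R^3).
\end{equation}

\subsection{Main results}
Let $\cW_2$ be the quadratic Wasserstein distance, and let
$\mu_{\bx}=k^{-1}\sum_{i\le k}\delta_{x_i}$ be the empirical measure of
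$\bx\in(\R^3)^k$.

\begin{theo}\label{main}
Assume \eqref{con}, and let $q>4$ and $p>3/(3+\gamma)$. Let $(f_t)_{t\in[0,T]}$ be
a weak solution of \eqref{Bol} such that
\[
m_q(f_0)<\infty,\qquad A:=\int_0^T\|f_t\|_{L^p}\,dt<\infty .
\]
Let $N\ge2$, let $(F_t^N)_{t\in[0,T]}$ be any weak solution of the master equation
with $F^N_0=f_0^{\otimes N}$, and let $\bV_t$ have law $F^N_t$. Then
\begin{equation}\label{rate}
\sup_{0\le t\le T}\E\big[\cW_2^2(\mu_{\bV_t},f_t)\big]\le C N^{-1/3},
\end{equation}
where $C$ depends only on $\gamma,\nu,c_0,c_1,p,q,T,m_q(f_0)$ and $A$.
\end{theo}

In terms of the Fisher information $I_1(f)=\int|\nabla f|^2/f$, this reads as
follows.

\begin{cor}\label{cor}
Assume \eqref{con}. Let $I_1(f_0)<\infty$ and $m_q(f_0)<\infty$ for some $q>4$,
and let $f\in C([0,T],L^3\cap\cP_2)$ be the weak solution of \eqref{Bol} issued
from $f_0$. Then the Kac particle system satisfies \eqref{rate} for all $N\ge2$,
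with $C$ depending only on $\gamma,\nu,c_0,c_1,q,T,m_q(f_0)$ and $I_1(f_0)$.
\end{cor}

\begin{rem}
Corollary \ref{cor} contains the propagation of chaos theorem of Liu, Xu and Zhang
\cite[Theorem 1.3]{LXZ}. That theorem assumes $q>8/(1+\gamma)$ and gives the bound
$C(N^{-1/3}+N^{-\ell(q,\gamma)})$, with an explicit exponent satisfying
$0<\ell(q,\gamma)<2(1+\gamma)/(5+2\gamma)$. So \eqref{rate} is strictly better
whenever $\gamma\le-1/4$, and its exponent does not degenerate as $\gamma\to-1$.
The same paper also has a uniqueness theorem for the particle system. We neither
use nor reprove it, since \eqref{rate} holds for every solution.
\end{rem}

\subsection{Strategy}
Fix $k\le N/2$, and let $u(t)$ be the optimal cost of transporting the law of
$(V^1_t,\dots,V^k_t)$ to $f_t^{\otimes k}$, for a quadratic cost made linear at
infinity. The proof rests on three observations.
\begin{itemize}
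\item By Kantorovich duality, $u'(t)$ is obtained by inserting the optimal
potentials in the two weak formulations. It can then be estimated at the fixed
time $t$, under an optimal coupling $(\bX,\bY)$. The components of $\bY$ are
independent by definition.
\item Collisions among the $k$ particles contribute $O(k^2/N)$. For the other
collisions, we match the partners by an optimal plan between $f_t$ and the
empirical measure of the remaining $N-k$ particles. By exchangeability, the mean
cost of this plan is $O(u(t)/k+k^{-1/2})$.
\item The singularity of the kernel enters through
$k^{-1}\sum_i|Y^i-w|^\gamma$. This is an average of i.i.d.\ variables with bounded
mean, and its variance, integrated in $w$, is $O(1/k)$.
\end{itemize}
We arrive at $u'\lesssim u+\sqrt k+k^2/N$, and take $k\approx N^{2/3}$. The first
point replaces the cutoff equation, the measurable selection of transport plans and
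the two families of auxiliary processes in \cite[Sections 4--5]{LXZ}. The third
replaces the regularization of empirical measures and the $L^2$ deviation
estimates in \cite[Sections 6--7]{LXZ}.

The proof of Theorem \ref{main} quotes three standard results, stated where they
are used: Kantorovich duality, the Hardy--Littlewood--Sobolev inequality, and the
Fournier--Guillin bound for i.i.d.\ samples. The decay of the Fisher information
serves only to express the constant in Corollary \ref{cor}.

\subsection{Background and related works}
The particle system goes back to Kac \cite{Kac}. Mischler and Mouhot \cite{MM}
obtained rates of chaos for hard spheres and Maxwell molecules. The rate $N^{-1/3}$
is due to Cortez and Fontbona \cite{CF18} for Maxwell molecules, and was extended
to hard potentials in \cite{LXZ24}. For soft potentials, Xu \cite{Xu} found a rate
for Nanbu's system, in which only one particle jumps at a time. Fournier and
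Mischler \cite{FM25} proved convergence of Kac's system for $\gamma\in(-2,0)$,
without a rate, building on the work of Imbert, Silvestre and Villani \cite{ISV}.
The first rate for Kac's system in this regime is that of \cite{LXZ}, which is the
work closest to ours. For the Landau--Coulomb equation, Feng and Wang \cite{FW}
have just obtained a rate by relative entropy, under Gaussian and logarithmic
derivative bounds on the initial datum.

Several ingredients below are borrowed. The coupling of two collisions is Tanaka's
\cite{Tan}, in the form given by Fournier and Gu\'erin \cite{FGue}, whose
uniqueness class is the one in Theorem \ref{main}. Lemma \ref{jumps} is a version
of \cite[Lemma 2.3]{Xu}, and we include a proof. Matching collision partners by
optimal transport comes from \cite{FGM,FM16,CF16}. The comparison with $k$
independent particles, and the balance between $k/N$ and $k^{-1/2}$, come from
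Cortez and Fontbona \cite{CF16,CF18}. Such a block is also used in \cite{LXZ} to
average the singular factor. Alfonsi, Corbetta and Jourdain \cite{ACJ}
differentiated Wasserstein distances along jump processes by means of Kantorovich
potentials; see also \cite{LT} for an abstract approach to mean-field limits at
the level of laws. What we add is to close the estimate directly on the
$k$-particle marginal, and to handle the singularity by a variance bound.

\subsection{Plan of the paper}
Section \ref{sec:apriori} contains four elementary estimates. Section
\ref{sec:coupling} introduces the cost $u$ and the coupling at a fixed time.
Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{sec:proof}.

\section{A priori estimates}\label{sec:apriori}

From now on the assumptions of Theorem \ref{main} are in force. The letter $C$
stands for constants with the dependence stated there; they never depend on $N$,
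$k$ or $t$. Averaging $F^N_t$ over the permutations of the particles changes
neither \eqref{wmaster}, nor $F^N_0$, nor the left side of \eqref{rate}. We may
thus assume that $F^N_t$ is symmetric. Its $k$-particle marginal is denoted by
$F^{N:k}_t$.

\begin{lem}\label{jumps}
Let $\xi,\eta\in\R^3$ be not both zero, and let $e$ be a unit vector orthogonal to
both. For $n=1,2$,
\[
\int_0^\infty\!\!\int_0^{2\pi}|c_e(\xi,z,\varphi)-c_e(\eta,z,\varphi)|^n\,d\varphi\,dz
\le C|\xi-\eta|^n\big(|\xi|\vee|\eta|\big)^\gamma .
\]
\end{lem}

\begin{proof}
We may assume $|\xi|\ge|\eta|$, and also $\eta\neq0$, since the case $\eta=0$ is
\eqref{size}. Let $\lambda=|\xi|/|\eta|$, $\theta_\xi=G(z/|\xi|^\gamma)$ and
$\theta_\eta=G(z/|\eta|^\gamma)$. By \eqref{Glog},
$0\le\theta_\eta-\theta_\xi\le C\theta_\eta\log\lambda$. Moreover,
\[
|\Gamma_e(\xi,\varphi)-\Gamma_e(\eta,\varphi)|^2
=(|\xi|-|\eta|)^2\cos^2\varphi+|\xi-\eta|^2\sin^2\varphi\le|\xi-\eta|^2 .
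\]
Changing first the vector and then the angle in $a_e$, we find
\[
|c_e(\xi,z,\varphi)-c_e(\eta,z,\varphi)|
\le\theta_\xi|\xi-\eta|+C\theta_\eta|\eta|\log\lambda .
\]
By \eqref{Gint}, the integral in the statement is therefore at most
$C|\xi-\eta|^n|\xi|^\gamma+C|\eta|^{n+\gamma}(\log\lambda)^n$. Finally,
$(1+\gamma)\log\lambda\le\lambda^{1+\gamma}-1\le(\lambda-1)\lambda^\gamma$ and
$\lambda^{n\gamma}\le\lambda^\gamma$, so that
$|\eta|^{n+\gamma}(\log\lambda)^n\le C(|\xi|-|\eta|)^n|\xi|^\gamma$.
\end{proof}

\begin{lem}\label{test}
Let $1\le k\le N$, and let $\phi,\psi$ be Lipschitz on $(\R^3)^k$. Then
$t\mapsto\ip{F^{N:k}_t,\phi}$ and $t\mapsto\ip{f_t^{\otimes k},\psi}$ are of class
$C^1$. With $\bX_t=(V^1_t,\dots,V^k_t)$,
\begin{align}
\frac{d}{dt}\ip{F^{N:k}_t,\phi}
&=\frac1N\sum_{i<j\le k}\E\big[\cL^{ij}\phi(\bX_t)\big]
+\frac1N\sum_{i\le k<j}\E\big[\cA_i\phi(\bX_t,V^j_t)\big],\label{dF}\\
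\frac{d}{dt}\ip{f_t^{\otimes k},\psi}
&=\sum_{i\le k}\ip{f_t^{\otimes k}\otimes f_t,\cA_i\psi}.\label{df}
\end{align}
These derivatives are bounded uniformly over $t\in[0,T]$ and over $1$-Lipschitz
$\phi,\psi$.
\end{lem}

\begin{proof}
By \eqref{size},
\[
|\cA_i\phi(\bx,v)|\le C\Lip(\phi)|x_i-v|^{1+\gamma},\qquad
|\cL^{ij}\phi(\bx)|\le C\Lip(\phi)|x_i-x_j|^{1+\gamma}.
\]
Both functions are continuous. Where the relative velocity vanishes, this follows
from the bounds. Elsewhere, choose $e$ locally continuous in $\xi$ and apply
dominated convergence to the middle expression in \eqref{param}.

Truncation and mollification do not increase Lipschitz constants, so
\eqref{wmaster} and \eqref{wBol} extend to Lipschitz test functions by dominated
convergence. It follows that $F^N_t$ and $f_t$ are Lipschitz in $t$ for the
distance $\cW_1$. Hence the integral of a continuous function of at most linear
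growth against $F^N_t$, or against $f_{t_1}\otimes\dots\otimes f_{t_{k+1}}$, is
continuous in the time variables. Now \eqref{dF} is \eqref{wmaster} for a function
of the first $k$ velocities. For \eqref{df}, we apply \eqref{wBol} in one variable
at a time:
\[
\ip{f_t^{\otimes k}-f_s^{\otimes k},\psi}=\sum_{i\le k}\int_s^t
\big\langle f_t^{\otimes(i-1)}\otimes f_r\otimes f_s^{\otimes(k-i)}\otimes f_r,\,
\cA_i\psi\big\rangle\,dr .
\]
Divide by $t-s$ and let $s\to t$. The last claim follows from the two bounds above.
\end{proof}

\begin{lem}[Moments]\label{mom}
For $t\in[0,T]$, we have $m_q(f_t)+\E[|V^1_t|^q]\le C$.
\end{lem}

\begin{proof}
For $L\ge1$, let $g(r)=r(r\wedge L)^{q-1}$ and $\phi(v)=g(1+|v|)$, which is
Lipschitz. Given $v,v_*$, put $M=1+|v|\vee|v_*|$. Conservation of energy gives
$1+|v'|\le2M$, and $0\le g'\le C(M\wedge L)^{q-1}$ on $[0,2M]$. By \eqref{size},
\[
|\cA_1\phi(v,v_*)|\le C(M\wedge L)^{q-1}|v-v_*|^{1+\gamma}\le Cg(M)
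\le C\big(\phi(v)+\phi(v_*)\big),
\]
with $C$ independent of $L$. By Lemma \ref{test} with $k=1$ and symmetry, both
$\ip{f_t,\phi}$ and $\E[\phi(V^1_t)]$ satisfy $y'\le Cy$, so they are at most
$e^{CT}\ip{f_0,(1+|v|)^q}$. Let $L\to\infty$.
\end{proof}

We turn to the singular factor. Put $J_t=1+\|f_t\|_{L^p}$, so that
$\int_0^TJ_t\,dt=T+A$. When $J_t<\infty$, define for $w\in\R^3$ and
$\by\in(\R^3)^k$
\[
S_t(w)=\int|v-w|^\gamma f_t(dv),\qquad
S_{\by}(w)=\frac1k\sum_{i\le k}|y_i-w|^\gamma,\qquad
D_t(\by)=\|S_{\by}-S_t\|_{L^2(f_t)} .
\]

\begin{lem}\label{sing}
If $J_t<\infty$ and $\bY$ has law $f_t^{\otimes k}$, then
\[
\sup_{w\in\R^3}S_t(w)\le CJ_t,\qquad \E\big[D_t(\bY)^2\big]\le\frac{CJ_t^2}{k}.
\]
\end{lem}

\begin{proof}
The condition on $p$ says that $|v|^\gamma\mathbf 1_{\{|v|\le1\}}$ belongs to
$L^{p'}$, where $1/p+1/p'=1$. H\"older's inequality gives the first bound. For
fixed $w$, $S_{\bY}(w)$ is an average of $k$ i.i.d.\ variables of mean $S_t(w)$.
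Hence
\[
\E\big[D_t(\bY)^2\big]\le\frac1k\iint|v-w|^{2\gamma}f_t(dv)f_t(dw)
\le\frac Ck\|f_t\|^2_{L^{3/(3+\gamma)}} .
\]
The last step is the Hardy--Littlewood--Sobolev inequality
\cite[Theorem 4.3]{LL}, which applies because $0<-2\gamma<3$. By interpolation
between $L^1$ and $L^p$, the norm on the right is at most $J_t$.
\end{proof}

\section{Couplings}\label{sec:coupling}

\subsection{Construction of the coupling}
Fix $1\le k\le N/2$. On $(\R^3)^k$, with its Euclidean norm, consider the cost
\[
\rho(\bx)=|\bx|^2-(|\bx|-k)_+^2 .
\]
It is nonnegative and of class $C^1$, with
$\nabla\rho(\bx)=2\min\{1,k/|\bx|\}\,\bx$. In particular it is $2k$-Lipschitz.
Since $|\bx|^2-\rho(\bx)$ is convex,
\begin{equation}\label{semi}
\rho(\bx+\bh)-\rho(\bx)\le\nabla\rho(\bx)\cdot\bh+|\bh|^2
\le\sum_{i\le k}\big(2|x_i||h_i|+|h_i|^2\big).
\end{equation}
Since $(|\bx|-k)_+\le|\bx|^2/k$, we also have
\begin{equation}\label{trunc}
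|\bx|^2\le\rho(\bx)+\frac1k\sum_{i\le k}|x_i|^4 .
\end{equation}
Define
\[
u(t)=\inf\big\{\E[\rho(\bX-\bY)]:\ \bX\sim F^{N:k}_t,\ \bY\sim f_t^{\otimes k}\big\},
\]
and note that $u(0)=0$. Call a pair $(\phi,\psi)$ of $2k$-Lipschitz functions
\emph{admissible} if $\phi(\bx)+\psi(\by)\le\rho(\bx-\by)$ for all $\bx,\by$. By
Kantorovich duality \cite[Theorem 5.10(iii)]{Vil}, the infimum is attained and
\begin{equation}\label{dual}
u(t)=\max\big\{\ip{F^{N:k}_t,\phi}+\ip{f_t^{\otimes k},\psi}:\
(\phi,\psi)\text{ admissible}\big\}.
\end{equation}
The Lipschitz requirement is no restriction: each optimal potential can be taken
to be the $\rho$-transform of the other, hence an infimum of $2k$-Lipschitz
functions.

For a given $t$, take an optimal coupling, and complete $\bX$ by drawing $N-k$
further velocities from their conditional law under $F^N_t$. This produces, on one
probability space,
\begin{equation}\label{coupling}
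\bV\sim F^N_t,\qquad \bX=(V^1,\dots,V^k),\qquad \bY\sim f_t^{\otimes k},
\qquad \E[\rho(\bX-\bY)]=u(t).
\end{equation}
No relation between the couplings at different times is needed. By \eqref{trunc}
and Lemma \ref{mom},
\begin{equation}\label{square}
\E\big[|\bX-\bY|^2\big]\le u(t)+C .
\end{equation}

\subsection{Estimates at contact points}
We say that $(\bx,\by)$ is a \emph{contact point} of an admissible pair if
$\phi(\bx)+\psi(\by)=\rho(\bx-\by)$. If $(\phi,\psi)$ is a maximizer in
\eqref{dual}, then $(\bX,\bY)$ is almost surely a contact point, because
$\rho(\bX-\bY)-\phi(\bX)-\psi(\bY)$ is nonnegative and has mean zero.

\begin{lem}\label{contact}
Let $(\bx,\by)$ be a contact point of an admissible pair $(\phi,\psi)$. For
distinct indices $i,j\le k$ and $v,w\in\R^3$ with $w\ne y_i$,
\begin{align}
\cA_i\phi(\bx,v)+\cA_i\psi(\by,w)
&\le C\big(|x_i-y_i|^2+|v-w|^2\big)|y_i-w|^\gamma,\label{c1}\\
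\cL^{ij}\phi(\bx)&\le C\big(1+|x_i|^2+|x_j|^2+|y_i|^2+|y_j|^2\big),\label{c2}\\
\cA_i\psi(\by,w)&\le C\big(1+|x_i|^2+|y_i|^2+|w|^2\big).\label{c3}
\end{align}
\end{lem}

\begin{proof}
Put $d_l=|x_l-y_l|$. For any $\bh,\bh'\in(\R^3)^k$, admissibility, the contact
condition and \eqref{semi} give
\begin{equation}\label{key}
\big[\phi(\bx+\bh)-\phi(\bx)\big]+\big[\psi(\by+\bh')-\psi(\by)\big]
\le\sum_{l\le k}\big(2d_l|h_l-h_l'|+|h_l-h_l'|^2\big).
\end{equation}
Let $\xi=x_i-v$ and $\eta=y_i-w$, and choose a unit vector $e$ orthogonal to both.
Take $\bh=c_e(\xi,z,\varphi)\be_i$ and $\bh'=c_e(\eta,z,\varphi)\be_i$ in
\eqref{key}, and integrate in $(z,\varphi)$. By \eqref{param} and Lemma
\ref{jumps}, the left side of \eqref{c1} is at most
$C(d_i|\xi-\eta|+|\xi-\eta|^2)|\eta|^\gamma$. As $|\xi-\eta|\le d_i+|v-w|$, this
proves \eqref{c1}.

Next, take $\bh=a\be_i-a\be_j$ and $\bh'=0$, and integrate against
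$\kappa_{x_i-x_j}$. By \eqref{size},
\[
\cL^{ij}\phi(\bx)\le C(d_i+d_j)|x_i-x_j|^{1+\gamma}+C|x_i-x_j|^{2+\gamma},
\]
which implies \eqref{c2}. In the same way, $\bh=0$ and $\bh'=a\be_i$ give
$\cA_i\psi(\by,w)\le Cd_i|\eta|^{1+\gamma}+C|\eta|^{2+\gamma}$, whence \eqref{c3}.
\end{proof}

\subsection{From the marginal to the empirical measure}
We use the following case of \cite[Theorem 1]{FGui}: if $q>4$, $f$ is a
probability measure on $\R^3$ and $\bY\sim f^{\otimes k}$, then
\begin{equation}\label{FG}
\E\big[\cW_2^2(\mu_{\bY},f)\big]\le C_q\,m_q(f)^{2/q}\,k^{-1/2}.
\end{equation}

\begin{lem}\label{emp}
Let $t\in[0,T]$ and $\bV\sim F^N_t$. For $I\subset\{1,\dots,N\}$ with $|I|\ge k$,
the measure $\mu_I=|I|^{-1}\sum_{j\in I}\delta_{V^j}$ satisfies
\[
\E\big[\cW_2^2(\mu_I,f_t)\big]\le\frac{2u(t)}{k}+\frac{C}{\sqrt k}.
\]
\end{lem}

\begin{proof}
We work under \eqref{coupling}. The measure $\mu_I$ is the average of the
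$\mu_{I'}$ over the subsets $I'\subset I$ with $k$ elements, and each $\mu_{I'}$
has the law of $\mu_{\bX}$. By convexity of $\cW_2^2(\cdot,f_t)$ and the triangle
inequality,
\[
\E\big[\cW_2^2(\mu_I,f_t)\big]\le\E\big[\cW_2^2(\mu_{\bX},f_t)\big]
\le\frac2k\E\big[|\bX-\bY|^2\big]+2\E\big[\cW_2^2(\mu_{\bY},f_t)\big].
\]
Conclude with \eqref{square}, \eqref{FG} and Lemma \ref{mom}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $1\le k\le N/2$. By \eqref{dual} and Lemma \ref{test}, $u$ is a supremum of
functions of $t$ with a common Lipschitz constant, so it is Lipschitz. Almost every
$t\in(0,T)$ is therefore a point where $u$ is differentiable and $J_t<\infty$. Fix
such a $t$, a maximizer $(\phi,\psi)$ in \eqref{dual}, and the coupling
\eqref{coupling}. Let $\bar\mu=(N-k)^{-1}\sum_{j>k}\delta_{V^j}$.

\step{1} We compute $u'(t)$. The $C^1$ function
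$s\mapsto\ip{F^{N:k}_s,\phi}+\ip{f_s^{\otimes k},\psi}$ lies below $u$ and equals
it at $s=t$, so the two derivatives agree there. By \eqref{dF} and \eqref{df},
\begin{equation}\label{deriv}
u'(t)=\E[B_1]+\frac{N-k}{N}\,\E[B_2],
\end{equation}
where
\begin{align*}
B_1&=\frac1N\sum_{i<j\le k}\cL^{ij}\phi(\bX)
+\frac kN\sum_{i\le k}\int\cA_i\psi(\bY,w)\,f_t(dw),\\
B_2&=\sum_{i\le k}\Big(\int\cA_i\phi(\bX,v)\,\bar\mu(dv)
+\int\cA_i\psi(\bY,w)\,f_t(dw)\Big).
\end{align*}
Recall that $(\bX,\bY)$ is almost surely a contact point. From \eqref{c2},
\eqref{c3} and Lemma \ref{mom} we get at once
\begin{equation}\label{B1}
\E[B_1]\le Ck^2/N .
\end{equation}

\step{2} We bound $B_2$ for a fixed realization of $(\bV,\bY)$. Let $\pi(dv,dw)$ be
a $\cW_2$-optimal plan between $\bar\mu$ and $f_t$. Write the two integrals in each
term of $B_2$ as a single integral against $\pi$, and apply \eqref{c1}. The points
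$w=Y^i$ are negligible because $f_t$ has a density. This gives
\[
B_2\le C\sum_{i\le k}|X^i-Y^i|^2S_t(Y^i)+Ck\int|v-w|^2S_{\bY}(w)\,\pi(dv,dw).
\]
In the last integral we use $S_{\bY}\le S_t+|S_{\bY}-S_t|$, the Cauchy--Schwarz
inequality, and $\int|v-w|^4d\pi\le8m_4(\bar\mu)+8m_4(f_t)$. Since
$S_t\le CJ_t$ by Lemma \ref{sing},
\[
B_2\le CJ_t|\bX-\bY|^2+CkJ_t\,\cW_2^2(\bar\mu,f_t)
+Ck\big(m_4(\bar\mu)+m_4(f_t)\big)^{1/2}D_t(\bY).
\]
The plan $\pi$ has disappeared, so it need not be chosen measurably.

\step{3} We take expectations in the last inequality. The first term contributes
at most $CJ_t(u(t)+1)$, by \eqref{square}. The second contributes at most
$CJ_t(u(t)+\sqrt k)$, by Lemma \ref{emp}, which applies since $N-k\ge k$. The third
contributes at most $CJ_t\sqrt k$, by the Cauchy--Schwarz inequality and Lemmas
\ref{mom} and \ref{sing}. Together with \eqref{deriv}, \eqref{B1} and $J_t\ge1$,
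this shows that
\[
u'(t)\le CJ_t\Big(u(t)+\sqrt k+\frac{k^2}{N}\Big)
\qquad\text{for a.e. }t\in(0,T).
\]

\step{4} Since $u(0)=0$ and $\int_0^TJ_t\,dt=T+A$, Gr\"onwall's lemma yields
$u(t)\le C(\sqrt k+k^2/N)$ for every $t\in[0,T]$. Lemma \ref{emp} with
$I=\{1,\dots,N\}$ then gives
\[
\sup_{0\le t\le T}\E\big[\cW_2^2(\mu_{\bV_t},f_t)\big]
\le C\Big(\frac1{\sqrt k}+\frac kN\Big).
\]
The choice $k=\lfloor(N/2)^{2/3}\rfloor$, which satisfies $1\le k\le N/2$, proves
\eqref{rate}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
As $3>3/(3+\gamma)$ and $f\in C([0,T],L^3)$, Theorem \ref{main} applies with $p=3$
and gives \eqref{rate}. It remains to bound $A$ in terms of the initial datum. The
weak solution is unique in $L^1([0,T],L^3)$ by \cite[Corollary 1.5]{FGue}, and it
satisfies $I_1(f_t)\le I_1(f_0)$. This is the theorem of Imbert, Silvestre and
Villani \cite[Theorem 1.2 and Proposition 7.11]{ISV}, which in dimension three
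covers all kernels $r^\gamma b(\cos\theta)$ with $|\gamma|\le2$ and
$\int\theta^2\beta(\theta)d\theta<\infty$; see \cite[Theorems 1.1 and 3.2]{FM25}
for the formulation with weak solutions. The Sobolev inequality for $\sqrt{f_t}$
now gives $\|f_t\|_{L^3}\le CI_1(f_t)\le CI_1(f_0)$, so that $A\le CTI_1(f_0)$.
\end{proof}

\end{document}
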